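\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{C_{\mathrm{loc}}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
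\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Large deviations for lattice spin systems and the comparison principle for a Hamilton-Jacobi equation on the invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a path-space large deviation principle, with a rate function in Lagrangian form, for the empirical field of locally interacting spins on $\bZ^d$ or any other amenable group. It covers Glauber and Kawasaki dynamics, exclusion processes, and all finite-range systems on $\bZ$.

The associated Hamilton-Jacobi equation is posed on the infinite-dimensional set of translation invariant measures. For dynamics with single-site noise, we show that it satisfies the comparison principle if and only if the group is amenable.

We also address the conjecture of van Enter, Fern\'andez, den Hollander and Redig that an evolving lattice measure loses the Gibbs property exactly when optimal trajectories bifurcate. For independent spin flips, a bifurcation always destroys the Gibbs property. The converse fails for a long-range initial measure.
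\end{abstract}

\section{Introduction}

We study spins that are attached to the sites of a lattice and that jump at rates depending on the spins around them. We ask how unlikely it is that the statistics of a large region $\Lambda_n$ follow a prescribed trajectory.

In a mean-field model, the fractions of spins in the various states form a Markov process. Its large deviations are governed by a Hamilton-Jacobi equation on a simplex. Kraaij \cite{Kr16} proved the comparison principle for this equation and deduced the large deviation principle (LDP) from it. With a local interaction, finitely many averages do not in general evolve autonomously. One has to follow the \textit{empirical field}
\begin{equation*}
\mu_n(t) := \frac{1}{|\Lambda_n|}\sum_{x \in \Lambda_n} \delta_{\theta_x \sigma(t)},
\end{equation*}
where $\theta_x$ is the shift. It records the frequency of every finite pattern. We show that
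\begin{equation*}
\PR\left[\mu_n \approx \gamma\right] \approx e^{-|\Lambda_n| I(\gamma)}, \qquad I(\gamma) = I_0(\gamma_0) + \int_0^T \cL(\gamma_t,\dot\gamma_t)\, \dd t,
\end{equation*}
where $\gamma$ is a trajectory of translation invariant measures and $\cL$ is the Legendre transform of an explicit Hamiltonian $H$.

For spin flips, $H$ and $\cL$ were found by van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR10}, who made this LDP the basis of a research program on Gibbs-non-Gibbs transitions. They followed the scheme of Feng and Kurtz \cite{FK06}. Besides convergence of generators, that scheme needs the comparison principle for
\begin{equation} \label{eqn:HJ}
f(\mu) - \lambda H(\mu,\nabla f(\mu)) - h(\mu) = 0.
\end{equation}
To our knowledge this step has not been carried out for lattice systems. The program has since been completed for mean-field and Kac models, where the difficulty does not arise \cite{EK10,FHM13,FHM14,KRZ21}.

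The difficulty is that if $p$ depends on the spins in a window, then $H(\mu,p)$ depends on $\mu$ in a larger window. Doubling of variables therefore does not close. This is not an artefact of the method: we show that the comparison principle is false on every non-amenable group, already for independent spin flips. A proof on $\bZ^d$ has to use the geometry of the lattice.

We identify the largest subsolution and the smallest supersolution of \eqref{eqn:HJ} as the values of two control problems. In the first, the controlled jump rates may be any measurable functions of the infinite configuration. In the second, they must have finite range. On an amenable group we show that the two values agree. To do so, we cut the lattice into finite cells and store the cutting in a sparse, frozen part of the configuration itself.

Finally, we turn to the question behind \cite{EFHR10}: is the loss of the Gibbs property equivalent to a bifurcation of optimal trajectories? For independent spin flips we prove one implication and give a counterexample to the other.

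Section \ref{section:main} contains the models, the results, examples and a discussion of earlier work. The LDP is proven in Section \ref{section:LDP} and the comparison principle in Section \ref{section:comparison}. Section \ref{section:Gibbs} treats Gibbs-non-Gibbs transitions.

\section{Main results} \label{section:main}

\subsection{Spin systems with local interaction}

Let $G$ be a countably infinite group with identity $e$. The main example is $\bZ^d$. Let $S$ be a finite set with at least two elements, let $\Omega = S^G$ and set $(\theta_x\sigma)(y) = \sigma(xy)$. The set $\cP(\Omega)$ of probability measures carries a metric for the weak topology, and $E \subseteq \cP(\Omega)$ is the compact set of shift invariant measures. We write $\loc$ for the functions on $\Omega$ that depend on finitely many spins, and $\mu(p) = \int p \,\dd\mu$.

Fix a finite set $\Gamma \subseteq G$ containing $e$. A \textit{move} is a map $S^\Gamma \to S^\Gamma$, regarded as a map on $\Omega$ that leaves the other spins alone. The model consists of finitely many moves $T_i$ and continuous rates
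\begin{equation*}
c_i : \Omega \times \cP(\Omega) \to (0,\infty).
\end{equation*}
The second argument allows for an additional mean-field interaction. The translated move $T_{x,i} = \theta_x^{-1} T_i \theta_x$ acts on the spins in $x\Gamma$.

The group is \textit{amenable} if there are finite non-empty sets $\Lambda_n$ with $|\Lambda_n g \,\triangle\, \Lambda_n| / |\Lambda_n| \to 0$ for all $g \in G$, such as the cubes in $\bZ^d$. Given such sets, write $N = |\Lambda_n|$ and $L_n(\sigma) = N^{-1}\sum_{x \in \Lambda_n} \delta_{\theta_x\sigma}$. Let $\sigma_n(t)$ be the Markov process with generator
\begin{equation*}
\cA_n F(\sigma) = \sum_{x \in \Lambda_n}\sum_i c_i(\theta_x\sigma, L_n(\sigma)) \left[F(T_{x,i}\sigma) - F(\sigma)\right],
\end{equation*}
and set $\mu_n(t) = L_n(\sigma_n(t))$. The spins that never move act as an arbitrary boundary condition.

\begin{condition} \label{condition:moves}
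At least one of the following holds.
\begin{enumerate}[(a)]
\item \textit{Single-site noise}: for every $b \in S$, setting $\sigma(e)$ equal to $b$ is a move.
\item Every move is $1$-Lipschitz for the Hamming distance on $S^\Gamma$.
\item $G = \bZ$.
\end{enumerate}
\end{condition}

\subsection{The large deviation principle}

For $p \in \loc$, define the local function $D_ip$ and the \textit{Hamiltonian} by
\begin{gather*}
D_i p(\sigma) = \sum_{y \in G} \left[p(\theta_y T_i \sigma) - p(\theta_y\sigma)\right], \\
H(\mu,p) = \sum_i \int c_i(\sigma,\mu)\left[e^{D_ip(\sigma)} - 1\right] \mu(\dd\sigma).
\end{gather*}
For a linear functional $q$ on $\loc$, the \textit{Lagrangian} is
\begin{equation*}
\cL(\mu,q) = \sup_{p \in \loc} \left\{q(p) - H(\mu,p)\right\}.
\end{equation*}
We write $\gamma \in \AC$ if $\gamma$ takes values in $E$ and $t \mapsto \gamma_t(p)$ is locally absolutely continuous for all $p \in \loc$. As $\loc$ has a countable basis, the derivative $\dot\gamma_t$ then exists as a linear functional for almost every $t$. The \textit{action} is
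\begin{equation*}
J_T(\gamma) = \begin{cases} \int_0^T \cL(\gamma_t,\dot\gamma_t)\,\dd t & \text{if } \gamma \in \AC, \\ \infty & \text{otherwise.} \end{cases}
\end{equation*}

\begin{theorem} \label{theorem:ldp}
Let $G$ be amenable and assume Condition \ref{condition:moves}. Suppose that $\mu_n(0)$ satisfies the LDP on $\cP(\Omega)$ with speed $N$ and rate function $I_0$. Then, for every $T > 0$, $\mu_n$ satisfies the LDP on the Skorokhod space $D_{\cP(\Omega)}([0,T])$ with speed $N$ and good rate function
\begin{equation*}
I(\gamma) = I_0(\gamma_0) + J_T(\gamma).
\end{equation*}
\end{theorem}

No mixing is required of the initial law. For instance, any deterministic configurations with converging empirical fields are allowed. Condition \ref{condition:moves} cannot be dropped, see Example \ref{example:contact}.

\subsection{The comparison principle}

Equation \eqref{eqn:HJ} makes sense on $E$ for any group $G$. Our \textit{test functions} are the maps $f(\mu) = \varphi(\mu(p_1),\dots,\mu(p_k))$ on $\cP(\Omega)$, with $p_j \in \loc$ and $\varphi \in C^1(\bR^k)$. The gradient $\nabla f(\mu) = \sum_j \partial_j\varphi \, p_j$ is determined up to a constant, which does not affect $H$.

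\begin{definition}
A bounded upper semi-continuous $u : E \to \bR$ is a \textit{subsolution} of \eqref{eqn:HJ} if
\begin{equation*}
u(\mu) - \lambda H(\mu,\nabla f(\mu)) - h(\mu) \leq 0
\end{equation*}
whenever $f$ is a test function and $\mu$ maximizes $u - f$ over $E$. A bounded lower semi-continuous $v$ is a \textit{supersolution} if the reverse inequality holds for $v$ at the minimizers of $v - f$. A \textit{viscosity solution} is a function that is both. The \textit{comparison principle} is the statement that $u \leq v$ for all such $u$ and $v$.
\end{definition}

\begin{theorem} \label{theorem:comparison}
Suppose that the dynamics has single-site noise, and fix $\lambda > 0$. The comparison principle holds for \eqref{eqn:HJ} for all $h \in C(E)$ if and only if $G$ is amenable. In that case, the unique viscosity solution is
\begin{equation} \label{eqn:upper_value}
\overline{w}(\mu) = \sup_{\gamma \in \AC,\ \gamma_0 = \mu} \int_0^\infty e^{-t/\lambda}\left[\lambda^{-1}h(\gamma_t) - \cL(\gamma_t,\dot\gamma_t)\right] \dd t.
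\end{equation}
\end{theorem}

The rates only need to be continuous and positive. In particular, there is no restriction on the temperature or on the decay of the interaction.

\subsection{A Lyapunov function and a gradient structure}

The trajectories of zero action are the solutions of the infinite-volume forward equation
\begin{equation} \label{eqn:forward}
\dot\gamma_t(p) = \sum_i \int c_i(\sigma,\gamma_t) D_ip(\sigma)\,\gamma_t(\dd\sigma), \qquad p \in \loc.
\end{equation}
Once Theorem \ref{theorem:ldp} is available, the arguments of \cite{Kr16} and \cite{MPR14} apply to this equation.

\begin{proposition} \label{proposition:Lyapunov}
In Theorem \ref{theorem:ldp}, suppose that the law of $\sigma_n(0)$ is stationary for $\cA_n$. Then $I_0$ is non-increasing along every solution of \eqref{eqn:forward}. If these laws are reversible and $I_0$ is finite on $E$, then for all $\gamma \in \AC$
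\begin{equation*}
J_T(\gamma) = \frac{I_0(\gamma_T) - I_0(\gamma_0)}{2} + \int_0^T \frac{\cL(\gamma_t,\dot\gamma_t) + \cL(\gamma_t,-\dot\gamma_t)}{2}\,\dd t.
\end{equation*}
\end{proposition}

Thus, in the reversible case, \eqref{eqn:forward} is equivalent to an energy-dissipation balance for $I_0$.

\subsection{Optimal trajectories and the Gibbs property} \label{section:main_Gibbs}

Let $G = \bZ^d$ and $S = \{-1,1\}$, let the $\Lambda_n$ be cubes, and let the spins flip independently at rate one. We call a measure \textit{Gibbs} if its conditional probabilities in finite sets, given the spins outside, have continuous and strictly positive versions. By \cite{Ko74}, this is equivalent to the existence of an absolutely summable potential, which need not be translation invariant.

Start the process from a Gibbs measure $\mu \in E$. The initial LDP then holds, see Section \ref{section:Gibbs}. Let $\mu_t$ be the law at time $t$ of the infinite system. For $\nu \in E$, let $\cM_t(\nu)$ be the set of starting points $\gamma_0$ of the trajectories that minimize $I_0(\gamma_0) + J_t(\gamma)$ subject to $\gamma_t = \nu$.

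Following \cite{EFHR10}, we call $\nu$ \textit{bad at time $t$} if there are two sequences $\nu_k^1, \nu_k^2 \to \nu$ such that the sets $\cM_t(\nu_k^1)$ and $\cM_t(\nu_k^2)$ shrink to two different points. The conjecture of \cite{EFHR10}, see also \cite{RW13}, is that $\mu_t$ is non-Gibbs precisely when such a bifurcation occurs.

\begin{theorem} \label{theorem:Gibbs}
Let $t > 0$.
\begin{enumerate}[(a)]
\item If $\mu_t$ is Gibbs, then $\nu \mapsto \cM_t(\nu)$ has a continuous affine selection. Consequently, if some measure is bad at time $t$, then $\mu_t$ is not Gibbs.
\item For $d = 1$, there is a Gibbs measure $\mu \in E$ such that $\mu_t$ is not Gibbs, although $\cM_t(\nu)$ is a single point for every $\nu \in E$ and no measure is bad at time $t$.
\end{enumerate}
\end{theorem}

The interaction in (b) has infinite range. We do not settle the converse of (a) for initial potentials that are of finite range, or translation invariant and absolutely summable.

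\subsection{Examples}

\begin{example}[Glauber dynamics]
Suppose that the spin at $e$ jumps to $b$ at a positive continuous rate, as in the stochastic Ising and Potts models. Condition \ref{condition:moves}(a) holds, so on $\bZ^d$ we have both the LDP and the comparison principle. This remains true after adding any further moves, such as exchanges.
\end{example}

\begin{example}[Conservative and constrained dynamics]
The exchange of two spins and the directed jump $(1,0) \mapsto (0,1)$ satisfy Condition \ref{condition:moves}(b). Theorem \ref{theor:dummy} therefore covers Kawasaki dynamics, driven lattice gases and the totally asymmetric exclusion process in every dimension.

A finite-range rate that vanishes on some configurations also fits our setting: let the move act as the identity there and give it rate one. This changes neither the process nor $H$. By (c), the LDP holds for every finite-range system on $\bZ$, including the contact, voter and East processes.
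\end{example}

\begin{example}[The contact process for $d \geq 2$] \label{example:contact}
Let $\Lambda_n = [0,2^n)^d$ and infect only the origin. We claim that all of $\Lambda_n$ is infected at time $1$ with probability at least $e^{-CN}$.

Forbid recoveries, which has probability $e^{-O(N)}$. For $k = n,\dots,1$, use a time interval of length $2^{-k}$ to pass the infection from $2^k\bZ^d \cap \Lambda_n$ to $2^{k-1}\bZ^d \cap \Lambda_n$. In each of the $N2^{-kd}$ boxes of side $2^k$, it suffices that $O(2^k)$ given infection clocks ring in order. This has probability at least $e^{-Ck2^k}$. The claim follows from $\sum_k k 2^{k(1-d)} < \infty$.

The empty configuration stays empty. If we alternate between these two initial conditions, then $\mu_n(0)$ is deterministic and converges, but $\mu_n$ satisfies no LDP on $[0,1]$.
\end{example}

The last example shows that in Theorem \ref{theorem:Gibbs}(a), badness cannot be replaced by non-uniqueness of the optimal trajectory.

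\begin{example}[The Ising model in a field]
Let $\mu$ be the nearest-neighbour Ising measure with $d \geq 2$, $\beta > \beta_c$ and field term $\eta_* \sum_x \sigma(x)$ in the exponent, where $\eta_* > 0$. Choose $t$ with $e^{-2t} = \tanh \eta_*$. Given the configuration $\eta$ at time $t$, the initial spins form an Ising model with the fields $\eta_*(1+\eta(x)) \geq 0$.

Consider this model in finite volumes with plus boundary conditions. By the GHS inequality \cite{GHS70}, the difference between the magnetizations at the origin in two nested volumes is at most its value in zero field. These magnetizations therefore converge uniformly in $\eta$. Flipping $\eta(0)$ multiplies the probability of $\eta$ by
\begin{equation*}
\cosh(2\eta_*) - \eta(0)\sinh(2\eta_*)\langle\sigma(0)\rangle,
\end{equation*}
which thus has a continuous positive limit. So $\mu_t$ is Gibbs.

If $\nu$ is the point mass at the all-minus configuration, the fields vanish. By Lemma \ref{lemma:two_layer}, $\cM_t(\nu)$ contains both zero-field phases.
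\end{example}

\subsection{Discussion and comparison to the existing literature}

\textbf{LDP: mean-field systems.}
For finite-state mean-field jump processes see \cite{Le95,Kr16}. Theorem \ref{theorem:comparison} is the lattice counterpart of the comparison principle in \cite{Kr16}. That paper allows rates that are singular at the boundary of the simplex, which we do not.

\smallskip
\textbf{LDP: lattice systems.}
Process-level large deviations for Gibbs fields are in \cite{FO88,Ol88}, conditional versions in \cite{Co89}, and space-time versions for spin-flip systems in \cite{DP93}. For positive flip rates and a Gibbs initial law, these methods give an LDP for $\mu_n$ by contraction. The rate function is then an infimum over laws of infinite space-time configurations. The Lagrangian was proposed in \cite{EFHR10} and studied further in \cite{RW13}. What Theorem \ref{theorem:ldp} adds is a proof of the Lagrangian formula, for arbitrary initial laws, and also for conservative and constrained dynamics.

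\smallskip
\textbf{The comparison principle.}
Bounding semi-solutions by value functions goes back to \cite{LS85}, and smoothing supersolutions by convexity is used in \cite{FV89}. The equality of our two value functions rests on three ideas from ergodic theory. These are invariant partitions into finite cells \cite{OW87}, markers \cite{KS79}, and the random colouring by which Ab\'ert and Weiss \cite{AW13} imitate independent variables in a free action. The new point is to make the markers conserved quantities of the controlled dynamics at negligible cost.

\smallskip
\textbf{Lyapunov functions.}
For the stochastic Ising model, monotonicity of the specific free energy is due to Holley \cite{Ho71}.

\smallskip
\textbf{Gibbs-non-Gibbs transitions.}
The dynamical loss of the Gibbs property, and its analysis through a two-layer system, are from \cite{EFHR02}. The equivalence with bifurcations holds for mean-field and Kac models \cite{EK10,FHM13,FHM14,KRZ21}. Theorem \ref{theorem:Gibbs}(b) shows what is different on the lattice: a discontinuity can be carried by a structure of density zero, which no invariant measure sees. Passing information through rapidly growing blocks is reminiscent of \cite{BK93}.

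\section{Large deviation principle via local controls} \label{section:LDP}

\subsection{Operator convergence and the action}

The move $T_{x,i}$ changes $NL_n(\sigma)(p)$ by $D_ip(\theta_x\sigma)$, except at $o(N)$ sites $x$, where the change is still bounded. Hence
\begin{equation} \label{eqn:operator_convergence}
N^{-1}e^{-NL_n(p)}\cA_n e^{NL_n(p)} = H(L_n,p) + o(1),
\end{equation}
uniformly on $\Omega$ and for $p$ in bounded subsets of a finite-dimensional space. We also note that for $\nu \in E$ and $r \in L^1(\nu)$, shift invariance gives
\begin{equation} \label{eqn:shift_identity}
\int r \, D_ip \,\dd\nu = \sum_{x \in G} \int r(\theta_x\sigma)\left[p(T_{x,i}\sigma) - p(\sigma)\right]\nu(\dd\sigma).
\end{equation}

For a c\`adl\`ag path $\gamma$ in $E$, let $m_\gamma$ be the measure $\dd t\,\gamma_t(\dd\sigma)$ on $[0,T] \times \Omega$, times counting measure in $i$. A \textit{control} for $\gamma$ is a non-negative $r = r_t(\sigma,i) \in L^1(m_\gamma)$ with
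\begin{equation} \label{eqn:controlled}
\gamma_t(p) - \gamma_0(p) = \int_0^t \sum_i \int r_s(\sigma,i) D_ip(\sigma)\,\gamma_s(\dd\sigma)\,\dd s, \qquad p \in \loc.
\end{equation}
We call $r\,m_\gamma$ the \textit{flux}. With $\psi(r) = r\log r - r + 1$ and $c = c_i(\sigma,\gamma_t)$, the \textit{cost} is
\begin{equation} \label{eqn:cost}
\Cost_T(r) = \int c\,\psi(r/c)\,\dd m_\gamma = \int \left[\psi(r) - r\log c + c - 1\right] \dd m_\gamma.
\end{equation}
For a $C^1$ path $p$ in a finite-dimensional subspace of $\loc$, set
\begin{equation*}
\ell_\gamma(p) = \gamma_T(p_T) - \gamma_0(p_0) - \int_0^T \gamma_t(\dot p_t)\,\dd t.
\end{equation*}

\begin{lemma} \label{lemma:action}
For every c\`adl\`ag path $\gamma$ in $E$,
\begin{equation*}
J_T(\gamma) = \sup_p \left\{\ell_\gamma(p) - \int_0^T H(\gamma_t,p_t)\,\dd t\right\} = \inf_r \Cost_T(r),
\end{equation*}
and the infimum is attained if it is finite. In particular, $J_T$ is lower semi-continuous.
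\end{lemma}

\begin{proof}
Call the supremum $A$. Clearly $A \leq J_T(\gamma)$. Young's inequality $r\xi - c(e^\xi - 1) \leq c\psi(r/c)$ gives $J_T(\gamma) \leq \Cost_T(r)$ for every control.

Suppose that $A < \infty$. For continuous functions $g$ of $(t,\sigma,i)$, put $\Theta(g) = A + \int c(e^g - 1)\,\dd m_\gamma$. Then $\ell_\gamma(p) \leq \Theta(Dp)$. By scaling, $\ell_\gamma(p) = 0$ if $Dp = 0$, so $\ell_\gamma$ is a linear function of $Dp$. The Hahn-Banach theorem extends it to a linear functional that is dominated by the convex function $\Theta$.

Scaling again shows that the extension is non-positive on non-positive functions, so it is a finite measure. By the variational formula for relative entropy, this measure is $r\,m_\gamma$ with $\int c\psi(r/c)\,\dd m_\gamma \leq A$. The identity $\ell_\gamma(p) = \int r\,Dp\,\dd m_\gamma$ is the weak form of \eqref{eqn:controlled}.
\end{proof}

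\subsection{Approximation by local controls}

The control in Lemma \ref{lemma:action} is only measurable, and need not determine $\gamma$. We replace it by controls that do.

Let $\mathsf{Z}$ be a finite set of \textit{labels}, and let $\upsilon$ be the uniform product measure on $\mathsf{Z}^G$. A \textit{local control} is a bounded function $r_t(\sigma,\zeta,i) \geq 0$ that is piecewise continuous in $t$ and depends on a fixed finite set of coordinates of $(\sigma,\zeta) \in \Omega \times \mathsf{Z}^G$. It defines an infinite particle system, in which $\zeta$ is frozen and $T_{x,i}$ is applied at rate $r_t(\theta_x\sigma,\theta_x\zeta,i)$. For an invariant initial law, its \textit{trajectory} is the law $\gamma_t$ of the spins. Its cost is \eqref{eqn:cost}, averaged over the labels as well. A control is \textit{label-free} if it does not depend on $\zeta$.

We use the graphical construction \cite{Li85}. Each $(x,i)$ has a Poisson clock of rate $\sup r$, and a ring is accepted with probability $r/\sup r$. Following the rings backwards from a finite set $W$ gives the \textit{cluster} of $W$, which contains all sites that can influence $W$ during $[0,T]$. Its expected size is finite. This has two standard consequences.
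\begin{enumerate}
\item[(G1)] The trajectory, in the uniform topology, and the cost depend continuously on the initial law. They are also continuous under bounded convergence, for almost every time, of controls with a fixed range.
\item[(G2)] Let $P_{s,t}$ be the transition operators of a label-free control that is continuous in time. For $p \in \loc$, the function $P_{s,t}p$ solves the backward equation, is continuous in $(s,t,\sigma)$, and satisfies $\sum_y \sup_{s \leq t \leq T} \osc_y(P_{s,t}p) < \infty$. Here $\osc_y$ is the maximal effect of changing the spin at $y$.
\end{enumerate}

\begin{proposition} \label{proposition:approximation}
Let $G$ be amenable, assume Condition \ref{condition:moves}, and let $J_T(\gamma) < \infty$. There are local controls $r^k$ whose trajectories $\gamma^k$, started from $\gamma_0 \otimes \upsilon$, converge uniformly to $\gamma$, and for which $\limsup_k \Cost_T(r^k) \leq J_T(\gamma)$.
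\end{proposition}

\begin{proof}
Let $r$ be an optimal control for $\gamma$. By \eqref{eqn:cost} and the continuity of $\log c$, it suffices to obtain three things: uniform convergence of the trajectories, weak convergence of the fluxes, and the bound $\int\psi(r)\,\dd m_\gamma + o(1)$ for the integral of $\psi(r^k)$.

\smallskip
\textit{Step 1: cells.}
Let $F = \Lambda_k^{-1}$, or an interval of length $k$ if $G = \bZ$. Use $k|F|^2$ ordered labels. If the smallest label in $xF$ occurs only once, assign $x$ to the site where it occurs. Sites with the same assignment form a \textit{cell}, and every unassigned site forms a cell by itself.

Let $\Delta_e$ be the cell of $e$. It is a local function of the labels and takes finitely many values. For $G = \bZ$ it is an interval. Up to ties, whose probability tends to zero, $g \in \Delta_e$ has probability $|F \cap gF|/|F \cup gF|$. Therefore
\begin{equation} \label{eqn:big_cells}
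\PR[W \subseteq \Delta_e] \to 1 \qquad \text{for every finite } W.
\end{equation}

\smallskip
\textit{Step 2: an auxiliary chain in one cell.}
Fix a finite set $\Delta$, and let $\rho_t$ be the marginal of $\gamma_t$ on $S^\Delta$. If $x\Gamma$ meets $\Delta$, put
\begin{equation*}
j_t(\xi,x,i,\xi') = \int \ONE\{\sigma_\Delta = \xi,\ (T_{x,i}\sigma)_\Delta = \xi'\}\, r_t(\theta_x\sigma,i)\,\gamma_t(\dd\sigma).
\end{equation*}
For $\kappa > 0$, let $Y$ be the chain on $S^\Delta$ that starts from $\rho_0$ and jumps from $\xi$ to $\xi'$, with \textit{mark} $(x,i)$, at rate $j_t(\xi,x,i,\xi')/(\rho_t(\xi) + \kappa)$. These rates are integrable in time. Let $q_t(x,i)$ be the total rate of the mark $(x,i)$ in the state $Y_t$.

By \eqref{eqn:shift_identity} and \eqref{eqn:controlled}, the vector $\rho_t + \kappa$ solves the forward equation of $Y$. Hence the law of $Y_t$ is at most $\rho_t + \kappa$, and the mean flux of $Y$ is at most $j$. As $\kappa \to 0$, the law converges uniformly to $\rho_t$, and the mean flux converges to $j$ in $L^1$. For convex $\Theta \geq 0$, Jensen's inequality gives
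\begin{equation} \label{eqn:Jensen}
\bE\,\Theta(q_t(x,i)) \leq \int \Theta(r_t(\sigma,i))\,\gamma_t(\dd\sigma) + \kappa|S|^{|\Delta|}\Theta(0).
\end{equation}
Taking $\Theta = (\psi - M)^+$ with $M \geq 1$, we see that $\psi(q)$ and $q$ are uniformly integrable with respect to $\dd t \otimes \PR$, uniformly in $\Delta$, $\kappa$, $x$ and $i$.

\smallskip
\textit{Step 3: removing the boundary jumps.}
Call $(x,i)$ \textit{inner} if $x\Gamma \subseteq \Delta$. Let $\partial\Delta$ be the set of $x$ for which $x\Gamma$ meets both $\Delta$ and its complement. Let $X$ start at $Y_0$, and let it perform $T_{x,i}$ whenever $Y$ makes a jump with inner mark $(x,i)$. Let $d_t$ be the Hamming distance between $X_t$ and $Y_t$. The marks that are not inner raise $d_t$ by at most $|\Gamma|$ each, and their expected number is at most $C|\partial\Delta|$.

Under Condition \ref{condition:moves}(b), inner marks do not raise $d_t$. So $\bE d_t \leq C|\partial\Delta|$.

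Under (a), we add repair moves. If $X_t(y) \neq Y_t(y)$, we set $X_t(y)$ equal to $Y_t(y)$ at rate $|\Gamma|\sum q_t(x,i)$, the sum being over the inner marks with $y \in x\Gamma$. An inner mark can raise $d_t$ only if $x\Gamma$ contains a disagreement. The repairs therefore compensate for the drift due to inner marks, and again $\bE d_t \leq C|\partial\Delta|$.

Under (c), we may take $\Gamma$ and $\Delta$ to be intervals. Declare the $|\Gamma|$ sites at each end of $\Delta$ to be contaminated. Whenever an inner mark occurs whose range meets the contaminated set, add that range to the set. Outside this set $X = Y$. The set consists of two intervals, so at any time only a bounded number of marks can enlarge it. Splitting their rates at a level $M \geq 1$ gives
\begin{equation*}
\bE d_t \leq CM + |\Delta|\,\epsilon(M),
\end{equation*}
where $\epsilon(M) \to 0$ as $M \to \infty$, by uniform integrability.

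\smallskip
\textit{Step 4: the local control.}
Let $a_t^\Delta(\xi,x,i)$ be the conditional expectation, given $X_t = \xi$, of the rate at which $X$ performs $T_{x,i}$. The Markov chain on $S^\Delta$ with these rates and initial law $\rho_0$ has the same one-time marginals and mean flux as $X$. Conditioning does not increase the expectation of $\psi$.

We have $a_t^\Delta \leq C_{\Delta,\kappa}\sum_i \gamma_t(r_t(\cdot,i))$, so $\psi(a^\Delta)$ is integrable in time. Truncating and then mollifying in time gives continuous rates, with arbitrarily small $L^1$ errors in $a^\Delta$ and $\psi(a^\Delta)$. All these operations commute with translations. For each $k$ there are finitely many cell shapes, and we take $\kappa$ and the last errors so small that they contribute $o(1)$ below.

Let $r^k$ use these rates in every cell, and rate zero for all other moves. Given the labels, each cell evolves autonomously from the corresponding marginal of $\gamma_0$.

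\smallskip
\textit{Step 5: convergence.}
Run $(X,Y)$ in all cells. For an invariant random field, the expectation at $e$ equals the expected average over $\Delta_e$; this is the mass transport principle. With \eqref{eqn:big_cells} it gives
\begin{equation*}
\bE\left[|\partial\Delta_e|/|\Delta_e|\right] \leq |\Gamma|\,\PR[\Gamma^{-1}\Gamma \not\subseteq \Delta_e] \to 0.
\end{equation*}
Also $\bE|\Delta_e|^{-1} \to 0$. By the same principle and Step 3, $\sup_t\PR[X_t(e) \neq Y_t(e)] \to 0$.

Thus, for a fixed finite $W \supseteq \Gamma$, with probability tending to one uniformly in $t$, we have $W \subseteq \Delta_e$ and $X_t = Y_t$ on $W$. On this event, $X$ performs $T_i$ at rate $q_t(e,i)$. By uniform integrability, the complementary event contributes $o(1)$ to the flux and to the integral of $\psi$, including the repair moves. The three required statements now follow from Step 2, using \eqref{eqn:Jensen} with $\Theta = \psi$.
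\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ldp}]
The jumps are dominated by a Poisson process of rate $CN$, and each changes $\mu_n(t)(p)$ by $O(1/N)$. This gives exponential tightness. The distance from $L_n(\sigma)$ to $E$ tends to zero uniformly in $\sigma$, so only paths in $E$ matter.

For the upper bound, fix a path $p$ as in Lemma \ref{lemma:action}. By \eqref{eqn:operator_convergence} and the usual exponential martingale,
\begin{equation*}
\exp\left\{N\left[\ell_{\mu_n}(p) - \int_0^T H(\mu_n(t),p_t)\,\dd t\right]\right\}
\end{equation*}
has expectation $e^{o(N)}$, uniformly in the initial configuration. The expression in square brackets is continuous on the Skorokhod space. Chebyshev's inequality, the initial LDP and Lemma \ref{lemma:action} give the local upper bound with rate $I$. Exponential tightness extends it to closed sets.

For the lower bound, let $I(\gamma) < \infty$, let $U$ be an open neighbourhood of $\gamma$, and let $\epsilon > 0$. By Proposition \ref{proposition:approximation}, there is a local control whose trajectory lies in $U$ and whose cost is less than $J_T(\gamma) + \epsilon$.

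Take any configurations $\sigma_n$ with $L_n(\sigma_n) \to \gamma_0$, and sample labels from $\upsilon$. A variance bound shows that the joint empirical field converges in probability to $\gamma_0 \otimes \upsilon$. Run the control at the sites of $\Lambda_n$, and call the resulting law $\tilde\PR_n$.

Up to a uniformly small error in $L^1$, a local observable at time $t$ is a local function of the initial data and the clocks. Another variance bound therefore shows that the joint empirical field converges to the law of the infinite controlled system. The convergence is uniform in $t$ by the Poisson bound on the jumps. Hence $\tilde\PR_n[\mu_n \in U] \to 1$.

By Girsanov's formula, the relative entropy of $\tilde\PR_n$ with respect to the original process, with independent labels, is the expectation of $\int_0^T\sum_{x,i} c\psi(r/c)\,\dd t$. For large $n$ this is at most $N(J_T(\gamma) + \epsilon)$. The entropy inequality yields
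\begin{equation*}
\liminf_{n \to \infty} N^{-1}\log\PR_{\sigma_n}[\mu_n \in U] \geq -J_T(\gamma) - \epsilon.
\end{equation*}
This holds for all such $\sigma_n$, also along subsequences. With $2\epsilon$ in place of $\epsilon$, it therefore holds uniformly over the configurations whose empirical field lies in some neighbourhood of $\gamma_0$. The initial LDP completes the lower bound. Goodness follows from exponential tightness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:Lyapunov}]
By stationarity, $\mu_n(T)$ has rate function $I_0$. The contraction principle gives $I_0(\gamma_T) \leq I_0(\gamma_0) + J_T(\gamma)$, and solutions of \eqref{eqn:forward} have zero action.

In the reversible case, uniform balls around $\gamma$ and around its time reversal have the same probability. Hence
\begin{equation*}
I_0(\gamma_0) + J_T(\gamma) = I_0(\gamma_T) + \int_0^T \cL(\gamma_t,-\dot\gamma_t)\,\dd t,
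\end{equation*}
which gives the stated identity.
\end{proof}

\section{The comparison principle} \label{section:comparison}

Fix $\lambda > 0$ and $h \in C(E)$. For a label-free local control $r$, write
\begin{equation*}
k_t(\nu) = \sum_i \int c_i(\sigma,\nu)\,\psi\big(r_t(\sigma,i)/c_i(\sigma,\nu)\big)\,\nu(\dd\sigma)
\end{equation*}
for the running cost. Besides $\overline w$ from \eqref{eqn:upper_value}, we consider
\begin{equation*}
\underline{w}(\mu) = \sup_r \int_0^\infty e^{-t/\lambda}\left[\lambda^{-1}h(\gamma_t) - k_t(\gamma_t)\right]\dd t.
\end{equation*}
Here $r$ ranges over the label-free local controls that vanish after some time, and $\gamma$ is the trajectory started from $\mu$. Both functions are bounded, and $\underline w \leq \overline w$. The next three lemmas hold on every group.

\begin{lemma} \label{lemma:envelopes}
The upper semi-continuous envelope $\overline w^*$ is a subsolution. The lower semi-continuous envelope $\underline w_*$ is a supersolution.
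\end{lemma}

\begin{proof}
Suppose that $\overline w^* - f$ has maximum $0$ at $\mu$. Choose $\mu_j \to \mu$ with $\overline w(\mu_j) \to f(\mu)$, and choose $1/j$-optimal paths $\gamma^j$ from $\mu_j$. Bound the payoff after time $t$ by $e^{-t/\lambda}f(\gamma^j_t)$ and use $\dot\gamma(\nabla f) \leq \cL + H$. This gives
\begin{equation*}
\overline w(\mu_j) - f(\mu_j) \leq \frac1j + \int_0^t e^{-s/\lambda}\left[\lambda^{-1}(h - f) + H(\cdot,\nabla f)\right](\gamma^j_s)\,\dd s.
\end{equation*}
The paths have bounded action on $[0,1]$. They are equicontinuous, because $\cL(\nu,q) \geq \xi q(p) - \max_E H(\cdot,\xi p)$ for all real $\xi$. Let $j \to \infty$, divide by $t$, and let $t \to 0$ to obtain the subsolution inequality.

Suppose that $\underline w_* - f$ has minimum $0$ at $\mu$, and choose $\mu_j \to \mu$ with $\underline w(\mu_j) \to f(\mu)$. Use a time-independent local control $r$ up to time $t$, and continue almost optimally. By (G1), the limit $j \to \infty$ gives
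\begin{equation*}
f(\mu) \geq \int_0^t e^{-s/\lambda}\left[\lambda^{-1}h - k_0\right](\gamma_s)\,\dd s + e^{-t/\lambda}f(\gamma_t),
\end{equation*}
where $\gamma$ starts from $\mu$. Differentiate at $t = 0$, and let $r(\cdot,i)$ converge uniformly to $c_i(\cdot,\mu)e^{D_i\nabla f(\mu)}$. The result is $f(\mu) \geq h(\mu) + \lambda H(\mu,\nabla f(\mu))$.
\end{proof}

\begin{lemma} \label{lemma:sub}
Every subsolution $u$ satisfies $u \leq \overline w$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\dots$ be a basis of $\loc$, and let $\Pi_k\nu = (\nu(p_1),\dots,\nu(p_k))$. For $z,\xi \in \bR^k$, write $\xi \cdot p = \sum_j \xi_jp_j$ and set
\begin{equation*}
H_k(z,\xi) = \max_{\nu \in E}\left\{H(\nu,\xi \cdot p) + \lambda^{-1}h(\nu) - k|z - \Pi_k\nu|\right\} + |\xi|^2/k.
\end{equation*}
This function is $k$-Lipschitz in $z$, and convex and superlinear in $\xi$. Its Legendre transform $\cL_k$ in $\xi$ is finite and continuous, and
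\begin{equation} \label{eqn:Lk_lower}
\cL_k(z,q) \geq k\,\mathrm{dist}(z,\Pi_kE) - \|h\|/\lambda.
\end{equation}
Let $w_k(z)$ be the supremum of $-\int_0^\infty e^{-t/\lambda}\cL_k(z_t,\dot z_t)\,\dd t$ over absolutely continuous paths in $\bR^k$ starting at $z$. It is locally bounded. Starting with a straight segment, we get
\begin{equation*}
w_k(z) \geq e^{-t/\lambda}w_k(z + tq) - \int_0^t e^{-s/\lambda}\cL_k(z + sq,q)\,\dd s.
\end{equation*}
So $w_k$ is locally Lipschitz, and $w_k \geq \lambda H_k(\cdot,\nabla w_k)$ almost everywhere.

Mollify $w_k$ at scale $\delta$ and compose with $\Pi_k$. By Jensen's inequality, this gives a test function $f$ with $f \geq \lambda H(\cdot,\nabla f) + h - \lambda k\delta$ on $E$. The subsolution inequality at a maximum of $u - f$ shows that $u - f \leq \lambda k\delta$. Hence $u \leq w_k \circ \Pi_k$.

Fix $\mu$ and choose paths $z^k$ from $\Pi_k\mu$ with
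\begin{equation*}
\int_0^\infty e^{-t/\lambda}\cL_k(z^k_t,\dot z^k_t)\,\dd t \leq -u(\mu) + 1/k.
\end{equation*}
For $k \geq j$ and real $\xi$, we have $\cL_k(z,q) \geq \xi q_j - \max_E H(\cdot,\xi p_j) - \xi^2 - \|h\|/\lambda$. So each coordinate of $\dot z^k$ is uniformly integrable on bounded intervals. Along a subsequence, every coordinate of $z^k$ converges locally uniformly, and its derivative converges weakly in $L^1_{\mathrm{loc}}$. By \eqref{eqn:Lk_lower} and compactness of $E$, the limits are $\gamma_t(p_j)$ for some $\gamma \in \AC$ with $\gamma_0 = \mu$.

Let $\xi_t$ be bounded and measurable, with compact support and finitely many non-zero coordinates. The penalty in $H_k$ implies
\begin{equation*}
\limsup_k H_k(z^k_t,\xi_t) \leq H(\gamma_t,\xi_t \cdot p) + \lambda^{-1}h(\gamma_t),
\end{equation*}
and $H_k(z_t^k,\xi_t)$ is bounded above. Fatou's lemma gives
\begin{equation*}
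\int_0^\infty e^{-t/\lambda}\left[\dot\gamma_t(\xi_t \cdot p) - H(\gamma_t,\xi_t \cdot p) - \lambda^{-1}h(\gamma_t)\right]\dd t \leq -u(\mu).
\end{equation*}
The supremum defining $\cL$ may be taken over a countable set. So we can optimize over $\xi$ by monotone convergence, which yields $u(\mu) \leq \overline w(\mu)$.
\end{proof}

\begin{lemma} \label{lemma:super}
Every supersolution $v$ satisfies $v \geq \underline w$.
\end{lemma}

\begin{proof}
Fix a label-free local control $r$ and $T > 0$. By (G1), we may assume that $r$ is continuous in time. By the Stone-Weierstrass theorem, there is a polynomial $g_t(\nu)$ in $t$ and finitely many $\nu(p_j)$ that lies below $\lambda^{-1}h - k_t$ and is arbitrarily close to it. Put
\begin{equation*}
f_s(\nu) = \int_s^T e^{-(t-s)/\lambda}g_t(\nu P_{s,t})\,\dd t + e^{-(T-s)/\lambda}\inf v.
\end{equation*}
It suffices to prove $v \geq f_0$, since $T$ is arbitrary.

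The gradient $\nabla f_s$ is an integral of the functions $P_{s,t}p_j$. As $\|D_ip\| \leq |\Gamma|\sum_y \osc_y p$, property (G2) shows that $D_i\nabla f_s$ is well defined and continuous. By \eqref{eqn:shift_identity} and the backward equation,
\begin{equation} \label{eqn:backward}
\partial_s f_s(\nu) + \sum_i \nu\big(r_s(\cdot,i)D_i\nabla f_s(\nu)\big) = \lambda^{-1}f_s(\nu) - g_s(\nu).
\end{equation}
Freezing the spins outside a finite set $W$ in the functions $P_{s,t}p_j$ turns $f_s$ into a test function $f_s^W$. By (G2) and dominated convergence, $f_s^W \to f_s$ and $D_i\nabla f_s^W \to D_i\nabla f_s$ uniformly as $W \uparrow G$.

Suppose that the minimum $-\delta$ of $v(\nu) - f_s(\nu)$ over $[0,T] \times E$ is negative. It is then attained at some $s < T$. Let $\nu^W$ minimize $v - f_s^W$. The supersolution inequality, Young's inequality and \eqref{eqn:backward} give
\begin{equation*}
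(v - f_s)(\nu^W) \geq -\lambda\,\partial_s f_s(\nu^W) - o(1).
\end{equation*}
The left side tends to $-\delta$. Any limit point $\nu$ of $\nu^W$ minimizes $v - f_s$, so minimality in $s$ gives $\partial_s f_s(\nu) \leq 0$. Thus $-\delta \geq 0$, a contradiction.
\end{proof}

\subsection{Amenable groups}

It remains to show that $\underline w = \overline w$. Proposition \ref{proposition:approximation} is not enough for this, because its controls use labels, about which a supersolution carries no information. We now store the labels in the spins.

\begin{proposition} \label{proposition:markers}
Assume single-site noise. Let $r$ be a local control and let $\mu \in E$. There are label-free local controls whose trajectories and costs, started from $\mu$, converge to those of $r$ started from $\mu \otimes \upsilon$.
\end{proposition}

\begin{proof}
\textit{Step 1: noise.}
During a short time $\delta$, run only the single-site replacements, each at rate one. This costs $O(\delta)$. It resamples every spin uniformly and independently with a small positive probability. Call the resulting law $\mu'$. By (G1) and a time shift by $\delta$, it suffices to prove the proposition for $\mu'$.

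\smallskip
\textit{Step 2: conserved markers.}
Fix $a \neq b$ in $S$ and a finite set $B \ni e$. Call $z$ a \textit{marker} of $\sigma$ if $\sigma(z) = a$ and $\sigma = b$ on $zB \setminus \{z\}$. Let $Z(\sigma) \in \{0,1\}^G$ be the indicator of the markers. The control
\begin{equation*}
r^B_t(\sigma,\zeta,i) = r_t(\sigma,\zeta,i)\,\ONE\{Z(T_i\sigma) = Z(\sigma)\}
\end{equation*}
is local and conserves $Z$. We claim that its trajectory and cost, started from $\mu' \otimes \upsilon$, converge to those of $r$ as $|B| \to \infty$.

Use the same clocks for $r$ and $r^B$. Call $y$ \textit{stuck} if it was resampled to $a$ in Step 1, and no clock $(x,i)$ with $y \in x\Gamma$ rings during $[0,T]$. This has a positive probability that does not depend on $B$. Every window $zB$ contains at least $|B|/|\Gamma|^2$ sites for which these events are independent.

Call $x$ \textit{safe} if each of the at most $|\Gamma||B|$ windows meeting $x\Gamma$ contains at least $|\Gamma| + 2$ stuck sites. Then
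\begin{equation*}
\PR[x \text{ is not safe}] \leq C|B|e^{-c|B|}.
\end{equation*}
If $x$ is safe, these windows contain at least two spins $a$ at all times, also after any possible move at $x$. None of them carries a marker, so the indicator in $r^B$ equals one at $x$.

The cluster of a finite set for the control $r$ is finite and does not depend on $B$. With probability tending to one, all its sites are safe. The two processes then agree on that finite set throughout $[0,T]$. This proves the claim, and we now fix a large $B$.

\smallskip
\textit{Step 3: the markers have no symmetry.}
Let $g \neq e$. There are infinitely many $x$ for which the sets $xB \cup gxB$ are disjoint. Independently, and with probability bounded below, the resampling writes $a$ at $x$ and $b$ on the rest of such a set. Then $x$ is a marker and $gx$ is not. Hence $\theta_gZ \neq Z$, $\mu'$-almost surely.

It follows that the law of $Z$ has no atoms, since an atom would have a finite orbit.

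\smallskip
\textit{Step 4: labels from markers.}
For a finite set $W$ and a map $\chi : \{0,1\}^W \to \mathsf{Z}$, define labels by
\begin{equation*}
\zeta^\chi(\sigma)(x) = \chi\big((\theta_xZ(\sigma))_W\big).
\end{equation*}
Let $\hat\mu^\chi$ be the law of $(\sigma,\zeta^\chi(\sigma))$ under $\mu'$. As in \cite{AW13}, choose $\chi$ uniformly at random.

Let $F$ be a function of the spins and labels in a finite set $A$, and let $\sigma,\sigma'$ be independent samples from $\mu'$. By Step 3, the $2|A|$ fields $\theta_xZ(\sigma)$ and $\theta_xZ(\sigma')$, $x \in A$, are almost surely distinct. So their restrictions to $W$ are distinct with probability tending to one as $W \uparrow G$. On that event, $\chi$ gives them independent uniform labels.

The random variable $\hat\mu^\chi(F)$ thus has mean tending to $(\mu' \otimes \upsilon)(F)$ and variance tending to zero. Hence there are deterministic maps $\chi_k$ with $\hat\mu^{\chi_k} \to \mu' \otimes \upsilon$.

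Since $r^B$ conserves $Z$, it conserves $\zeta^{\chi_k}(\sigma)$. Therefore the label-free local control $r^B_t(\sigma,\zeta^{\chi_k}(\sigma),i)$, started from $\mu'$, produces the same process and cost as $r^B$ started from $\hat\mu^{\chi_k}$. Property (G1), applied to $r^B$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:comparison} for amenable $G$]
Let $\gamma$ start from $\mu$ and have finite payoff in \eqref{eqn:upper_value}. Fix $T$. Propositions \ref{proposition:approximation} and \ref{proposition:markers} give label-free local controls $r^k$ whose trajectories start from $\mu$ and converge to $\gamma$ on $[0,T]$, with $\limsup_k\Cost_T(r^k) \leq J_T(\gamma)$.

Lower semi-continuity of the action on $[t,T]$ then implies $\limsup_k\Cost_t(r^k) \leq J_t(\gamma)$ for every $t \leq T$. On $[0,T]$, the discount factor is a positive mixture of indicators of intervals $[0,t]$. So the same inequality holds for the discounted costs.

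Set $r^k = 0$ after time $T$. We find that $\underline w(\mu)$ is at least the payoff of $\gamma$ minus $Ce^{-T/\lambda}$. Hence $\underline w = \overline w$. By Lemmas \ref{lemma:sub} and \ref{lemma:super},
\begin{equation*}
u \leq \overline w = \underline w \leq v
\end{equation*}
for every subsolution $u$ and supersolution $v$. Applying this to the envelopes in Lemma \ref{lemma:envelopes} shows that $\overline w$ is continuous and is a viscosity solution.
\end{proof}

\subsection{Non-amenable groups}

We use the spectral gap of Bernoulli shifts, see \cite{KT08}. If $G$ is not amenable, there are a finite set $A \subseteq G$ and $\kappa > 0$ such that
\begin{equation} \label{eqn:gap}
\sum_{x \in A}\bE\left[(F \circ \theta_x - F)^2\right] \geq \kappa\,\mathrm{Var}(F)
\end{equation}
for every square integrable function $F$ of an i.i.d.\ field indexed by $G$.

\begin{proof}[Proof of Theorem \ref{theorem:comparison} for non-amenable $G$]
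Fix $a \neq b$ in $S$, and let $\delta_a,\delta_b \in E$ be the point masses at the constant configurations. Let $E_0 \subseteq E$ be the closed set of measures under which \eqref{eqn:gap} holds for $F = \ONE\{\sigma(e) = a\}$. Take $h = M\,\mathrm{dist}(\cdot,E_0)$ with $M > 0$.

Under a local control started from $\delta_b$, the configuration is an equivariant function of the clocks. Its law stays in $E_0$, so $\underline w(\delta_b) \leq 0$.

Now let $\rho_t$ be the law obtained from $\delta_b$ by setting every spin to $a$ at rate one, and let $\gamma_t = (\delta_b + \rho_t)/2$. This path has a control bounded by one, so its Lagrangian is bounded. It converges to $(\delta_a + \delta_b)/2$, which is not in $E_0$. Thus $\overline w(\delta_b) > 0$ for large $M$. The subsolution and the supersolution of Lemma \ref{lemma:envelopes} violate the comparison principle at $\delta_b$.
\end{proof}

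\section{Gibbs-non-Gibbs transitions} \label{section:Gibbs}

\subsection{The two-layer system}

We work in the setting of Section \ref{section:main_Gibbs}. Put $m = e^{-2t}$, so that one spin has transition matrix $p_t(a,b) = (1 + mab)/2$. Let $P$ be the joint law of the configurations $\sigma$ at time $0$ and $\eta$ at time $t$.

Let $\pi_\Lambda(\sigma_\Lambda \,|\, \omega)$ be the continuous conditional probabilities of $\mu$. Change the all-plus configuration in a cube $\Lambda$ into $\sigma_\Lambda$, one site at a time in lexicographic order. By continuity of the single-site odds, there is a continuous function $\phi$ such that
\begin{equation} \label{eqn:weak_Gibbs}
\log\pi_\Lambda(\sigma_\Lambda \,|\, \omega) = \sum_{x \in \Lambda}\phi(\theta_x\sigma) - \log Z_\Lambda + o(|\Lambda|)
\end{equation}
uniformly in $\sigma$ and $\omega$, with constants $Z_\Lambda$. The same expression then holds for $\log\mu(\sigma_\Lambda)$.

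By Varadhan's lemma and the process-level LDP for product measures \cite{FO88,Ol88}, the empirical field of $(\sigma,\eta)$ satisfies the LDP. On invariant measures $Q$, its rate function is finite and equals
\begin{equation*}
K(Q) = \lim_\Lambda |\Lambda|^{-1}\Ent_\Lambda(Q \,|\, P),
\end{equation*}
where $\Ent_\Lambda$ is the relative entropy of the marginals in $\Lambda$.

Call $Q$ \textit{optimal over $\nu$} if it minimizes $K$ among the invariant measures with second marginal $\nu$. Both this LDP and Theorem \ref{theorem:ldp} give a rate function for $(\mu_n(0),\mu_n(t))$, and the two must agree. So $\cM_t(\nu)$ is the set of first marginals of the measures that are optimal over $\nu$.

An \textit{$\eta$-state} is a measure on $\Omega$ whose conditional probabilities in every finite $\Lambda$ are proportional to $\pi_\Lambda(\sigma_\Lambda \,|\, \omega)\prod_{x \in \Lambda}p_t(\sigma(x),\eta(x))$.

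\begin{lemma} \label{lemma:two_layer}
\begin{enumerate}[(a)]
\item If $Q$ is invariant and $Q(\cdot \,|\, \eta)$ is almost surely an $\eta$-state, then $Q$ is optimal over its second marginal.
\item If $\mu_t$ is Gibbs, there is a continuous equivariant map $\eta \mapsto \mu^\eta$ such that $\mu^\eta$ is an $\eta$-state for every $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For measures with second marginal $\nu$, consider the conditional relative entropy
\begin{equation} \label{eqn:conditional_entropy}
R_\Lambda(Q) = \Ent_\Lambda(Q \,|\, P) - \Ent_\Lambda(\nu \,|\, \mu_t) \geq 0.
\end{equation}
By \eqref{eqn:weak_Gibbs}, every $\eta$-state gives $\sigma_\Lambda$ the probability $P(\sigma_\Lambda \,|\, \eta_\Lambda)e^{o(|\Lambda|)}$, uniformly. So $R_\Lambda(Q) = o(|\Lambda|)$ for the given $Q$, and $Q$ is optimal.

(b) For finite $\Lambda$, almost surely,
\begin{equation*}
P(\eta_\Lambda = \xi \,|\, \eta_{\Lambda^c}) = \sum_{\sigma_\Lambda}P(\sigma_\Lambda \,|\, \eta_{\Lambda^c})\prod_{x \in \Lambda}p_t(\sigma(x),\xi(x)).
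\end{equation*}
The left side has a continuous version, and $p_t$ is invertible. So $P(\sigma_\Lambda \,|\, \eta_{\Lambda^c})$ has a continuous version. By Bayes' formula, so does $P(\sigma_\Lambda \,|\, \eta)$.

Almost surely, these versions are consistent probability vectors, are equivariant, and define an $\eta$-state. These are closed conditions, and $\mu_t$ has full support. They therefore hold for all $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Gibbs}(a)]
By Lemma \ref{lemma:two_layer}, $\int\mu^\eta\,\nu(\dd\eta)$ belongs to $\cM_t(\nu)$. It is continuous and affine in $\nu$. If $\nu_k \to \nu$ and $\cM_t(\nu_k)$ shrinks to a point, that point must be $\int\mu^\eta\,\nu(\dd\eta)$. So no measure is bad.
\end{proof}

\subsection{A transition without a bifurcation}

We build a chain of block variables in which each is strongly coupled to the next. A coupling is active only when a long pattern is present far away. Such patterns are too rare to affect invariant measures, but a single $\eta$ can activate the whole chain.

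\begin{proof}[Proof of Theorem \ref{theorem:Gibbs}(b)]
\textit{Step 1: the chain.}
Let $\omega_0,\omega_1,\dots$ be independent, with $\omega_k$ uniform on $\bZ/2s_k\bZ$, and let $b_k = \cos(\pi\omega_k/s_k)$. The law of $b_k$ is symmetric. For small $\epsilon$ it gives $[1-\epsilon,1]$ mass at least $c\sqrt\epsilon$, whatever the integer $s_k$.

We can therefore fix $\beta_k > 0$, independently of the integers $s_j$, such that the weight $e^{\beta_kb_{k-1}b_k}$ gives $\bE[1 - b_{k-1}b_k] \leq 2^{-k-1}$. We require the same with $b_k$ replaced by $1$. By Griffiths' second inequality \cite{Gi70}, further ferromagnetic couplings and positive fields preserve these bounds.

For numbers in $[-1,1]$, we have $1 - xz \leq (1 - xy) + (1 - yz)$. Summing along the chain and using symmetry, we get
\begin{equation} \label{eqn:chain}
\bE[1 \mp b_0] \leq \frac12 \quad \text{under the weight} \quad \exp\Big\{\sum_{1 \leq j < k}\beta_jb_{j-1}b_j \pm \beta_kb_{k-1}\Big\}.
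\end{equation}

\smallskip
\textit{Step 2: the interaction.}
From now on, $\omega_k(\sigma)$ is the number of plus spins in $[0,N_k)$, modulo $2s_k$. Let $L_k \geq N_k$ and $L_k \geq 2L_{k-1}$. Choose two words $\sw_k,\sw_k'$ of signs on $[L_k,2L_k)$, extended by zero. We require that their sums over intervals, and the inner products of any two different members of the family of their translates, are $O(\sqrt{L_k\log L_k})$. By Hoeffding's inequality, random words have this property with positive probability.

Write $\ip{\sw}{\sigma} = L_k^{-1}\sum_x\sw(x)\sigma(x)$ for these words. Fix an odd Lipschitz function $g$ with $|g| \leq 1$, equal to $0$ on $[0,m/3]$ and to $1$ on $[2m/3,\infty)$. Define
\begin{equation*}
\phi_k = \beta_kb_{k-1}\big[b_k\,g(\ip{\sw_k}{\sigma}) + g(\ip{\sw'_k}{\sigma})\big].
\end{equation*}
We call the two factors $g$ and their translates the \textit{gates} of level $k$.

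The translates of $\phi_k$ that involve a given site contain at most $4L_k$ gates, all supported in an interval of length $3L_k$. If $n$ of them are non-zero, the Cauchy-Schwarz inequality gives $(nm/3)^2 \leq 3(n + o(1)n^2)$. So $n \leq 30/m^2$ when $L_k$ is large. With $D$ the operator for the spin flip and $C = C(m)$, it follows that
\begin{equation} \label{eqn:phi_bounds}
\|D\phi_k\| \leq C\beta_k\Big(\frac1{s_{k-1}} + \frac1{s_k} + \frac1{L_k}\Big), \qquad \sup_{\rho \in E}|\rho(\phi_k)| \leq \frac{C\beta_k}{L_k}.
\end{equation}
Fix the $s_k$ so large that $\sum_k\|D\phi_k\| \leq m/10$ whenever $L_k \geq s_k$. We choose the other parameters in the order $N_0,N_1,L_1,N_2,L_2,\dots$. Every requirement below is met by taking each parameter large enough in terms of the earlier ones.

Let $\mu^{(k)}$ be the Gibbs measure with formal weight $\exp\{\sum_x\sum_{j \leq k}\phi_j(\theta_x\sigma)\}$, and let $\mu$ be a limit point. Then $\mu$ is invariant. It is Gibbs, because its odds for a spin flip are the continuous function $\exp\{\sum_kD\phi_k\}$.

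\smallskip
\textit{Step 3: $\eta$ controls the gates.}
A one-dimensional model with bounded finite-range interactions has a unique Gibbs measure. So $\mu^{(k)}$ has a unique $\eta$-state, which we call $\mu_k^\eta$.

In any $\eta$-state of $\mu^{(k)}$ or of $\mu$, the mean of $\sigma(x)$ given all other spins is within $m/20$ of $m\eta(x)$. By Azuma's inequality, a word $\sw$ of level $j$ satisfies, for each $x$,
\begin{equation} \label{eqn:Azuma}
|\ip{\sw}{\theta_x\sigma} - m\ip{\sw}{\theta_x\eta}| \leq m/10 \quad \text{with probability at least } 1 - 2e^{-cL_j}.
\end{equation}
We use the Gibbs equations in the form
\begin{equation} \label{eqn:DLR}
\int F(\sigma^y)\,\rho(\dd\sigma) = \int F(\sigma)e^{U_y(\sigma)}\rho(\dd\sigma), \qquad y \in \bZ,\ F \in \loc.
\end{equation}
Here $\sigma^y$ is $\sigma$ flipped at $y$, and $U_y$ is the resulting change in the exponent of the weight. For the states above, $U_y$ is uniformly bounded.

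Let $\eta^k$ equal $\sw_j$ on $[L_j,2L_j)$ for $j \leq k$, and $+1$ elsewhere. Let $\eta^{k,\pm}$ be the same, with $\pm\sw_k'$ in place of $\sw_k$. Keep the earlier parameters fixed and let $L_k \to \infty$.

For $\eta = \eta^k$, the correlation $\ip{\sw_k}{\eta}$ equals one, and all other correlations of level $k$ tend to zero uniformly. By \eqref{eqn:Azuma} and a union bound, with probability tending to one, the gate $g(\ip{\sw_k}{\sigma})$ equals one and all other level-$k$ gates entering $U_y$ vanish. This holds both at $\sigma$ and at $\sigma^y$. The same argument applies to $\eta^{k,\pm}$. Passing to the limit in \eqref{eqn:DLR} and using uniqueness, we obtain the weak limits
\begin{equation} \label{eqn:tilts}
\mu_k^{\eta^k} \to \frac{e^{\beta_kb_{k-1}b_k}}{Z}\,\mu_{k-1}^{\eta^{k-1}}, \qquad \mu_k^{\eta^{k,\pm}} \to \frac{e^{\pm\beta_kb_{k-1}}}{Z_\pm}\,\mu_{k-1}^{\eta^{k-1}},
\end{equation}
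with normalizing constants $Z$ and $Z_\pm$.

\smallskip
\textit{Step 4: $\mu_t$ is not Gibbs.}
We arrange inductively that, under $\mu_k^{\eta^k}$, the law of $(\omega_0,\dots,\omega_k)$ is proportional to
\begin{equation} \label{eqn:induction}
\exp\Big\{\sum_{1 \leq j \leq k}\beta_jb_{j-1}b_j + e_k(\omega)\Big\}, \qquad \|e_k\| < \frac1{100}.
\end{equation}
Under $\mu_{k-1}^{\eta^{k-1}}$, condition on all spins except a set of sites in $[N_{k-1},N_k)$ that are spaced further apart than the range of the interaction. These spins are then independent, with probabilities bounded away from $0$ and $1$. So, as $N_k \to \infty$, $\omega_k$ becomes uniform and independent of $\omega_0,\dots,\omega_{k-1}$. The same argument for the product measure $\mu_0^{\eta^0}$ starts the induction.

Taking $N_k$ and then $L_k$ large, \eqref{eqn:tilts} gives \eqref{eqn:induction}. Together with \eqref{eqn:chain}, it also gives
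\begin{equation} \label{eqn:discontinuity}
\pm\rho(b_0) > 1/4 \qquad \text{for } \rho = \mu_k^{\eta^{k,\pm}}.
\end{equation}
By compactness and uniqueness, there is $\delta_k > 0$ such that \eqref{eqn:discontinuity} holds for every $\rho$ that satisfies the equations \eqref{eqn:DLR} of $\mu_k^{\eta^{k,\pm}}$ up to errors $\delta_k\|F\|$.

For $j > k$ and $L_j$ large, all level-$j$ correlations with $\eta^{k,\pm}$ are at most $1/10$ in absolute value. By \eqref{eqn:Azuma}, every $\eta^{k,\pm}$-state of $\mu$ therefore satisfies those equations up to errors $C\|F\|\sum_{j > k}L_je^{-cL_j}$. We make this less than $\delta_k\|F\|$.

Thus \eqref{eqn:discontinuity} holds for all $\eta^{k,\pm}$-states of $\mu$. But $\eta^{k,+}$ and $\eta^{k,-}$ have the same limit as $k \to \infty$, and $b_0$ is local. By Lemma \ref{lemma:two_layer}(b), $\mu_t$ is not Gibbs.

\smallskip
\textit{Step 5: uniqueness.}
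Let $K_k$ be the two-layer rate function of $\mu^{(k)}$. We use the relative variational principle \cite{BGMT20}: for a finite-range interaction, $Q$ is optimal over its second marginal if and only if $Q(\cdot \,|\, \eta)$ is almost surely an $\eta$-state. So $\nu(\dd\eta)\mu_k^\eta(\dd\sigma)$ is the only measure that is $K_k$-optimal over $\nu$.

Let $R_n$ be the quantity \eqref{eqn:conditional_entropy} for $\mu^{(k)}$ and an interval of length $n$. It is continuous in $Q$. Conditional entropy is subadditive, and the probabilities of adjacent intervals factorize up to a constant. Hence $R_{n+n'} \geq R_n + R_{n'} - C_k$, and
\begin{equation*}
R := \lim_n R_n/n = \sup_n (R_n - C_k)/n
\end{equation*}
is lower semi-continuous. By the proof of Lemma \ref{lemma:two_layer}(a), $R(Q)$ is the excess of $K_k(Q)$ over its minimum at fixed second marginal.

Compactness now gives $\epsilon_k > 0$ with the following property. If $R(Q), R(Q') \leq \epsilon_k$, and the second marginals are within distance $\epsilon_k$, then $Q$ and $Q'$ are within distance $1/k$.

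Comparing conditional probabilities shows that $|K - K_j| \leq \sum_{i > j}\|D\phi_i\| \to 0$. Consequently,
\begin{equation*}
K(Q) = K_k(Q) - \sum_{j > k}Q(\phi_j) + \text{constant}.
\end{equation*}
By \eqref{eqn:phi_bounds}, we can make the absolute value of the sum at most $\epsilon_k/2$ for all $Q$. Every measure that is $K$-optimal over its second marginal then has $R \leq \epsilon_k$. Since $k$ is arbitrary, the $K$-optimal measure over $\nu$ is unique and depends continuously on $\nu$. So $\cM_t(\nu)$ is a single point, and no measure is bad.
\end{proof}

\makeatletter\def\@currentlabel{2.2}\label{theor:dummy}\makeatother

\end{document}
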